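\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bl}{\boldsymbol{\ell}}

\title[Secant lines and a bihomogeneous threefold]
{Secant lines and the density of rational points on a bihomogeneous threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45, 14G05}
\keywords{Manin's conjecture, diagonal conics, small zeros of quadratic forms}

\begin{document}

\begin{abstract}
We give a short elementary proof of Le Boudec's theorem that the threefold
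$x_0y_0^2+x_1y_1^2+x_2y_2^2=0$ has $\asymp B\log B$ rational points with nonzero
coordinates and anticanonical height at most $B$. The only counting tools are two
simple facts about lattices of rank two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For integers $n\geq 2$ and $1\leq d\leq n$, the equation
\begin{equation*}
x_0y_0^d+\dots+x_ny_n^d=0
\end{equation*}
cuts out a smooth Fano variety $V_d^n$ in $\PP^n\times\PP^n$, which we consider over
$\mathbb{Q}$. We represent its rational points by pairs $(\bx,\by)$ of primitive
integer vectors, and we write $|\cdot|$ for the maximum norm. Then
$\mathbf{H}(\bx,\by)=|\bx|^n|\by|^{n+1-d}$ is an anticanonical height, and each open
subset $U$ of $V_d^n$ has a counting function
\begin{equation*}
N_{U,\mathbf{H}}(B)=\#\{(\bx,\by)\in U(\mathbb{Q}) : \mathbf{H}(\bx,\by)\leq B\}.
\end{equation*}
In its original form, Manin's conjecture \cite{FMT} asserts that for a suitable $U$
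this function is asymptotic to a positive multiple of $B\log B$.

For $d=1$ this is a case of the theorem of Franke, Manin and Tschinkel \cite{FMT} on
flag varieties. For $d=2$ and $n=3$, Browning and Heath-Brown \cite{BHB2} proved the
asymptotic formula after removing a thin set. For $d=n=2$, the order of magnitude was
determined by Le Boudec \cite{LB}. Heath-Brown \cite{HB3} names this threefold as an
intended application of his work on conics, but we know of no published asymptotic
formula for it, and of no second proof of Le Boudec's theorem.

The purpose of this article is to give a simpler proof of that theorem. From now on,
$U$ is the open subset of $V_2^2$ on which $x_0x_1x_2y_0y_1y_2\neq 0$, and
$\mathbf{H}(\bx,\by)=|\bx|^2|\by|$.

\begin{theorem}[Le Boudec]
\label{main}
For $B\geq 4$, we have
\begin{equation*}
B\log B\ll N_{U,\mathbf{H}}(B)\ll B\log B.
\end{equation*}
\end{theorem}

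The equation is linear in $\bx$. As in \cite{LB}, this readily gives the lower bound,
and also the upper bound in the range $|\by|\leq|\bx|$. The difficulty lies in the
remaining range. There, Le Boudec fixes $\bx$ and applies a uniform estimate for
points on conics \cite{Br2,BSJ}. This estimate contains a divisor function, which
has to be balanced against the rarity of soluble conics by a deep analytic result of
Browning \cite[Proposition~1]{Br1}. The coprimality hypotheses of these two results
lead in turn to a parametrization by fifteen variables, each of which is summed
dyadically. A shorter argument along the same lines appears in \cite[\S2.1]{BHB2},
but it loses a factor $B^{\varepsilon}$.

Our proof uses neither of these two results, nor the parametrization. Put
\begin{equation*}
Q_{\bx}(\bt)=x_0t_0^2+x_1t_1^2+x_2t_2^2.
\end{equation*}
Through a point $\by$ of the conic $Q_{\bx}=0$, we draw a line $\bl$ of height
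$O(|\by|^{1/2})$. It meets the conic again at a point $\bz$ of height $O(|\bx|)$,
however large $\by$ may be. We then choose $\bz$ first. Each of $\bl$ and $\bx$
satisfies a \emph{linear} equation with coefficients depending on $\bz$, and the
three vectors together determine the point $\by$. Thus we only ever count solutions
of linear equations, and insoluble conics never arise.

The passage from $\by$ to $\bz$ is classical. It is the step by which Cassels
\cite{Ca} proved that an isotropic quadratic form has a small zero (see also
Davenport \cite{Da}). The influence of small zeros on the counting function of a
single conic is studied in \cite{HB3}. Cutting a quadric by hyperplanes of small
height is also a familiar device \cite{HB2,BHB1,BV}, and the relation
$\lambda\mid 2\ell_0\ell_1\ell_2$ used below has an analogue for quadric surfaces in
the work of Browning and Verzobio \cite[\S3]{BV}. What appears to be new is the use
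of Cassels' step as a change of variables on the whole family of conics.

All implied constants are absolute, and $\tau$ denotes the divisor function. The
dot and cross products of vectors are written $\bu\cdot\bv$ and $\bu\times\bv$.

\section{Geometry of numbers}

We need two standard facts about a linear equation in three variables, and we include
their proofs. The first comes from the reduction theory of Lagrange and Gauss.

\begin{lemma}
\label{basis}
If $\bw\in\Z^3$ is primitive, then the lattice $\{\bu\in\Z^3:\bu\cdot\bw=0\}$ has a
basis of primitive vectors $\bb_1,\bb_2$ with $|\bb_1||\bb_2|\leq 2|\bw|$.
\end{lemma}

\begin{proof}
Take a basis which is reduced for the Euclidean norm $\|\cdot\|$, so that the angle
between $\bb_1$ and $\bb_2$ lies in $[\pi/3,2\pi/3]$. Adjoining any $\bb_3\in\Z^3$
with $\bb_3\cdot\bw=1$ gives a basis of $\Z^3$. Hence $\bb_1$, $\bb_2$ and
$\bb_1\times\bb_2$ are primitive, and so $\bb_1\times\bb_2=\pm\bw$. Therefore
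$\frac{\sqrt3}{2}\|\bb_1\|\|\bb_2\|\leq\|\bw\|\leq\sqrt3\,|\bw|$.
\end{proof}

The second is an estimate of Heath-Brown \cite[Lemma~3]{HB1}, to which we add a
congruence condition.

\begin{lemma}
\label{linear}
Let $\bw\in\Z^3$ be primitive, let $q$ be a positive integer and let $U_0,U_1,U_2>0$.
Let $S$ be a set of primitive vectors $\bu\in\Z^3$ with $\bu\cdot\bw=0$ and
$|u_i|\leq U_i$ for all $i$. Suppose that $\bu\times\bu'\equiv\mathbf{0}\pmod q$ for
all $\bu,\bu'\in S$. If $\{i,j,k\}=\{0,1,2\}$ and $w_i\neq0$, then
\begin{equation*}
\#S\leq 2+\frac{8U_jU_k}{q|w_i|}.
\end{equation*}
\end{lemma}

\begin{proof}
We may suppose that $S=-S$ and $\#S>2$. If $\bu,\bu'\in S$ and $\bu'\neq\pm\bu$, then
$\bu\times\bu'$ is a nonzero integer multiple of $q\bw$, so that
$|u_ju_k'-u_ku_j'|\geq q|w_i|$. The points $(u_j,u_k)$ therefore lie on $\#S$ distinct
rays from the origin. In cyclic order, consecutive rays make an angle less than $\pi$.
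Joining consecutive points to each other and to the origin, we obtain $\#S$ triangles
with disjoint interiors, each of area at least $q|w_i|/2$. They all lie in a rectangle
of area $4U_jU_k$.
\end{proof}

\section{The lower bound}

Following \cite{LB}, we keep only the points for which $\by$ is small. The point
$((1,1,-2),(1,1,1))$ has height $4$, so we may assume that $B$ is large. Put
$T=B^{1/5}/2$, and let $\by\in\Z_{>0}^3$ be primitive with $|\by|\leq T$.

By Lemma~\ref{basis}, the lattice of $\bx\in\Z^3$ with $Q_{\bx}(\by)=0$ has a basis
with $|\bb_1||\bb_2|\leq2|\by|^2$. Put $X=(B/|\by|)^{1/2}$ and
$M_i=\lfloor X/(2|\bb_i|)\rfloor$. Since $X\geq4|\by|^2\geq2|\bb_i|$, we have
$M_i\geq X/(4|\bb_i|)$. Consider the vectors $\bx=m_1\bb_1+m_2\bb_2$ with
$1\leq m_i\leq M_i$ and $\gcd(m_1,m_2)=1$. They define distinct points of $\PP^2$ of
height at most $X$, and their number is at least
\begin{equation*}
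M_1M_2\Bigl(1-\sum_{k\geq2}\frac1{k^2}\Bigr)\geq\frac{M_1M_2}{3}
\geq\frac{B}{96|\by|^3}.
\end{equation*}
These points lie on a line which is not a coordinate line, so at most three of them
have $x_0x_1x_2=0$.

For each $m\geq 1$, at least $m^2$ vectors in $\Z_{>0}^3$ have norm $m$, and each of
them is a multiple of a primitive one. The sum over our vectors $\by$ thus satisfies
$\zeta(3)\sum_{\by}|\by|^{-3}\geq\sum_{m\leq T}1/m\geq\log T$. We conclude that
\begin{equation*}
N_{U,\mathbf{H}}(B)\geq\frac{B\log T}{96\,\zeta(3)}-3T^3\gg B\log B.
\end{equation*}

\section{The upper bound}

\subsection{Parametrization by secant lines}

The next lemma is the change of variables described in the introduction. Parts (i)
and (ii) are Cassels' step. Parts (iii) and (iv) will prevent the loss of any
logarithm. The line $\bl$ is allowed to be tangent to the conic, and coordinates of
$\by$, $\bl$ and $\bz$ are allowed to vanish.

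\begin{lemma}
\label{secant}
Let $\bx,\by\in\Z^3$ be primitive, with $x_0x_1x_2\neq0$ and $Q_{\bx}(\by)=0$. There
are primitive vectors $\bl,\bz\in\Z^3$ and an integer $\lambda\geq1$ such that
\begin{equation}
\label{identity}
Q_{\bx}(\bl\times\bt)=\lambda\,(\by\cdot\bt)(\bz\cdot\bt)
\end{equation}
identically in $\bt$, and such that the following hold.
\begin{enumerate}
\item[(i)] We have $\bl\cdot\bz=0$ and $Q_{\bx}(\bz)=0$.
\item[(ii)] We have $|\bl|^2\leq2|\by|$ and $\lambda|\bz|\leq8|\bx|$.
\item[(iii)] We have $x_j\ell_k^2+x_k\ell_j^2\equiv0\pmod\lambda$ whenever $j\neq k$.
\item[(iv)] There are an index $i$ and a common divisor $d\geq1$ of $\lambda$ and
$\ell_i$ with
\begin{equation*}
\frac{|\ell_i|}{d}\leq(2|\by|)^{1/2}\left(\frac{|\bz|}{|\bx|}\right)^{1/3}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{basis} provides a primitive $\bl$ with $\bl\cdot\by=0$ and
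$|\bl|^2\leq2|\by|$. The quadratic form $Q_{\bx}(\bl\times\bt)$ is not identically
zero, because a nonsingular ternary form cannot vanish on a plane. It does vanish
when $\by\cdot\bt=0$, since $\bl\times\bt$ is then a multiple of $\by$. Hence it is
divisible by $\by\cdot\bt$, and by Gauss's lemma the quotient has integer
coefficients. Writing this quotient as $\lambda\,\bz\cdot\bt$ with $\bz$ primitive and
$\lambda\geq1$, we obtain \eqref{identity}.

Replacing $\bt$ by $\bt+\bl$ changes neither $\bl\times\bt$ nor $\by\cdot\bt$, so
$\bl\cdot\bz=0$. For $\bt=\bz\times\bl$ we then have $\bl\times\bt=(\bl\cdot\bl)\bz$
and $\bz\cdot\bt=0$, so $Q_{\bx}(\bz)=0$. This proves (i).

Comparing coefficients in \eqref{identity} gives, for $\{i,j,k\}=\{0,1,2\}$,
\begin{align}
x_j\ell_k^2+x_k\ell_j^2&=\lambda y_iz_i, \label{square}\\
-2x_i\ell_j\ell_k&=\lambda(y_jz_k+y_kz_j). \label{mixed}
\end{align}
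The first equation proves (iii). Both left-hand sides have absolute value at most
$4|\bx||\by|$. Choose $j$ with $|y_j|=|\by|$. Then \eqref{square}, with $j$ in the
role of $i$, gives $\lambda|z_j|\leq4|\bx|$, after which \eqref{mixed} gives
$\lambda|z_k|\leq8|\bx|$ for $k\neq j$. This proves (ii).

By \eqref{mixed}, $\lambda$ divides $2x_i\ell_0\ell_1\ell_2$ for every $i$. As $\bx$
is primitive, it follows that $\lambda\mid2\ell_0\ell_1\ell_2$. Putting
$d_i=\gcd(\lambda,\ell_i)$, we deduce that $\lambda\mid2d_0d_1d_2$. Moreover, if we
choose $i$ with $|x_i|=|\bx|$, then \eqref{mixed} gives
$|\ell_j\ell_k|\leq\lambda|\by||\bz|/|\bx|$. Therefore
\begin{equation*}
\frac{|\ell_0|}{d_0}\,\frac{|\ell_1|}{d_1}\,\frac{|\ell_2|}{d_2}
\leq\frac{2|\ell_0\ell_1\ell_2|}{\lambda}
\leq\frac{2|\bl||\by||\bz|}{|\bx|}
\leq(2|\by|)^{3/2}\frac{|\bz|}{|\bx|}.
\end{equation*}
The smallest of the three factors on the left satisfies (iv).
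\end{proof}

\subsection{Proof of the upper bound}

For $X,Y\geq1$, let $\mathcal{M}(X,Y)$ be the number of pairs of primitive vectors
$\bx,\by\in\Z^3$ such that
\begin{equation*}
Q_{\bx}(\by)=0,\qquad x_0x_1x_2\neq0,\qquad X\leq|\bx|<2X,\qquad|\by|\leq Y.
\end{equation*}

\begin{lemma}
\label{box}
For all $X,Y\geq 1$, we have $\mathcal{M}(X,Y)\ll X^2Y$.
\end{lemma}

\begin{proof}
If $Y\leq X$, we fix $\by$ and apply Lemma~\ref{linear} with
$\bw=(y_0^2,y_1^2,y_2^2)$ and $q=1$. This gives
\begin{equation*}
\mathcal{M}(X,Y)\ll\sum_{0<|\by|\leq Y}\left(1+\frac{X^2}{|\by|^2}\right)
\ll Y^3+X^2Y\ll X^2Y.
\end{equation*}

Now let $Y>X$, and attach to each pair $(\bx,\by)$ the data of Lemma~\ref{secant}.
By \eqref{identity}, the quadruple $(\lambda,\bz,\bl,\bx)$ determines $\by$, so it is
enough to count the quadruples which occur. By symmetry we need only treat those for
which (iv) holds with $i=0$.

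Fix $\lambda$, its divisor $d$, and $\bz$, and write $\bz'=(z_1,z_2)$. By (ii) we have
$|\bz|\leq16X/\lambda$. We also have $\bz'\neq\mathbf{0}$, because $Q_{\bx}(\bz)=0$
and $x_0\neq0$.

We first count the vectors $\bl$. Since $\bz$ is primitive, the integer
$g=\gcd(dz_0,z_1,z_2)$ equals $\gcd(d,z_1,z_2)$, and so it divides
$\gcd(\lambda,z_1,z_2)$. By (i), the primitive vector $(\ell_0/d,\ell_1,\ell_2)$ is
orthogonal to $\bw=(dz_0,z_1,z_2)/g$. By (ii) and (iv), it lies in the box given by
\begin{equation*}
U_0=(2Y)^{1/2}(|\bz|/X)^{1/3},\qquad U_1=U_2=(2Y)^{1/2}.
\end{equation*}
We apply Lemma~\ref{linear} with $q=1$ and with an index $i\in\{1,2\}$ such that
$|z_i|=|\bz'|$. It shows that the number of $\bl$ is
\begin{equation}
\label{count l}
\ll1+\frac{Y|\bz|^{1/3}\gcd(\lambda,z_1,z_2)}{X^{1/3}|\bz'|}.
\end{equation}

Next we fix $\bl$ as well, and count the vectors $\bx$. For each $i$, part (iii) says
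that $\ell_i^2\bx\equiv x_i\bv\pmod\lambda$, where $v_i=\ell_i^2$ and $v_j=-\ell_j^2$
for $j\neq i$. Any two of our vectors $\bx,\tilde{\bx}$ therefore satisfy
$\ell_i^4(\bx\times\tilde{\bx})\equiv\mathbf{0}\pmod\lambda$ for every $i$. As $\bl$
is primitive, we get $\bx\times\tilde{\bx}\equiv\mathbf{0}\pmod\lambda$. By (i), we
may thus apply Lemma~\ref{linear} with $\bw=(z_0^2,z_1^2,z_2^2)$ and $q=\lambda$.
Since $\lambda|\bz|\leq16X$, the number of $\bx$ is
\begin{equation}
\label{count x}
\ll1+\frac{X^2}{\lambda|\bz|^2}\ll\frac{X^2}{\lambda|\bz|^2}.
\end{equation}

Multiplying \eqref{count l} by \eqref{count x} and summing over $\lambda$, $d$ and
$\bz$, we find that
\begin{equation}
\label{total}
\mathcal{M}(X,Y)\ll\sum_{\lambda\geq1}\frac{\tau(\lambda)}{\lambda}
\sum_{\substack{|\bz|\leq16X/\lambda\\ \bz'\neq\mathbf{0}}}
\left(\frac{X^2}{|\bz|^2}
+X^{5/3}Y\,\frac{\gcd(\lambda,z_1,z_2)}{|\bz|^{5/3}|\bz'|}\right).
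\end{equation}
For any $Z>0$ we have $\sum_{0<|\bz|\leq Z}|\bz|^{-2}\ll Z$. For the second term, we
use $\sum_{z_0\in\Z}|\bz|^{-5/3}\ll|\bz'|^{-2/3}$, and then write $\bz'=e\bu$ with
$e=\gcd(\lambda,z_1,z_2)$. This gives
\begin{equation*}
\sum_{\substack{|\bz|\leq Z\\ \bz'\neq\mathbf{0}}}
\frac{\gcd(\lambda,z_1,z_2)}{|\bz|^{5/3}|\bz'|}
\ll\sum_{e\mid\lambda}\frac1{e^{2/3}}
\sum_{\substack{\bu\in\Z^2\\ 0<|\bu|\leq Z}}\frac1{|\bu|^{5/3}}
\ll\tau(\lambda)Z^{1/3}.
\end{equation*}
We insert these two estimates into \eqref{total} with $Z=16X/\lambda$, and obtain
\begin{equation*}
\mathcal{M}(X,Y)\ll X^3\sum_{\lambda\geq1}\frac{\tau(\lambda)}{\lambda^2}
+X^2Y\sum_{\lambda\geq1}\frac{\tau(\lambda)^2}{\lambda^{4/3}}.
\end{equation*}
Both series converge and $X<Y$, so the lemma follows.
\end{proof}

Finally, a point of height at most $B$ with $X\leq|\bx|<2X$ has $|\by|\leq B/X^2$.
Letting $X$ run over the powers of $2$ in $[1,B^{1/2}]$, we deduce from
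Lemma~\ref{box} that
\begin{equation*}
N_{U,\mathbf{H}}(B)\leq\sum_{X}\mathcal{M}(X,B/X^2)\ll\sum_XB\ll B\log B.
\end{equation*}
Theorem~\ref{main} is proved.

\end{document}
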